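\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\F{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\Fp{\mathbb{F}_p}
\def\vol{{\rm vol}}
\def\CT{{\rm CT}}
\def\pmat{{\rm pm}}
\def\rk{{\rm rook}}
\def\sP{\#{\rm P}}
\def\vw{\mathsf{w}}
\def\ve{\mathsf{e}}
\def\vs{\mathsf{s}}
\def\vn{\mathsf{n}}

\begin{document}

\title[Flow polytopes and the complexity of Bruhat intervals]{Volumes of flow polytopes modulo a prime and the complexity of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that counting the permutations below a given permutation in the strong Bruhat order is $\sP$-complete. So is counting rook placements on a skew Ferrers board, or equivalently perfect matchings in a bipartite permutation graph. We also prove $\sP$-completeness for volumes of planar flow polytopes, and for linear extensions of posets that are at once planar lattices and interval orders. All four results come from one coefficient of the graph polynomial. We take this coefficient modulo a prime, relate it to the constant term formula for volumes of flow polytopes, and show that it remains hard to compute for planar graphs.
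\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

This paper determines the complexity of four counting problems. M\'esz\'aros \cite{mes} encoded the leaves of a reduction tree by their indegree sequences, and so expressed volumes of flow polytopes as numbers of triangular arrays and as constant terms. Her aim was to obtain product formulas. We read such constant terms modulo a prime, and obtain hardness results.

The first problem is to compute the size of a lower interval
$$[\mathrm{id},w]=\{\pi\in S_n \mid \pi\le w\}$$
in the strong Bruhat order. This is the number of cells, and the Euler characteristic, of the Schubert variety $X_w$. It is given by a product formula when $X_w$ is smooth. Sj\"ostrand \cite{sj} showed that it is a rook number of a skew Ferrers board when $w$ avoids four patterns. Dittmer and Pak \cite{dp} proved that the analogous problem for the \emph{weak} order is $\sP$-complete. To our knowledge, the case of the strong order has remained open.

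The second problem is to count the permutations $\pi$ with
$$\alpha_i\le \pi(i)\le \beta_i\quad\text{for all } i,$$
where $\alpha$ and $\beta$ are weakly increasing. These are the rook placements on a skew Ferrers board, and also the perfect matchings of a monotone, or bipartite permutation, graph. Diaconis, Graham and Holmes \cite{dgh} met such permutations in the statistics of truncated data. Okamoto, Uehara and Uno \cite{ouu} proved that counting perfect matchings is $\sP$-complete for chordal bipartite graphs. For the successively smaller classes of convex, biconvex and monotone graphs, the complexity of exact counting was left open; see Dyer, Jerrum and M\"uller \cite{djm}.

The third and fourth problems are to count the linear extensions of a planar poset and to find the volume of a planar flow polytope. Brightwell and Winkler \cite{bw} proved that counting linear extensions is $\sP$-complete. Dittmer and Pak \cite{dp} proved this for posets of height two and, with computer assistance, for posets of dimension two. Planar lattices form a subclass of the posets of dimension at most two \cite{kr}. We know of no earlier hardness result for them, or for interval orders.

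We show that all four problems are $\sP$-complete under polynomial time Turing reductions (Theorems \ref{thm:flow}, \ref{thm:poset}, \ref{thm:rook} and \ref{thm:bruhat}). The common source is a residue $\langle G\rangle\in\Fp$ attached to a graph $G$ with $n+1$ vertices and $n(p-1)$ edges. It is the number of leaves with indegree sequence $(p-1,\ldots,p-1)$ in a reduction tree, taken modulo $p$. Up to sign, it does not depend on the order of the vertices. The main step is a small planar graph that lets one edge cross another. With it we recover the permanent of any $0/1$ matrix from the residues of planar graphs.

Several of our tools are borrowed. Working modulo many small primes is the method of \cite{bw} and \cite{dp}, and interpolation in hardness proofs goes back to Valiant \cite{val2}. We use the graph polynomial as Alon and Tarsi \cite{at} do. The invariance in Lemma \ref{lem:tree} is the classical Chevalley--Warning argument; it is close to a congruence of Glynn \cite{gl} and to the invariance of the graph permanent of Crump, DeVos and Yeats \cite{cdy}. The two vertex orders in Proposition \ref{prop:main} are the standard queue and stack layouts of a leveled planar graph \cite{hlr,hr}.

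The paper is organized as follows. Section \ref{sec:back} recalls flow polytopes and their reductions. In Section \ref{sec:mod} we define $\langle G\rangle$ and relate it to volumes. In Section \ref{sec:planar} we construct planar graphs whose residues count perfect matchings. Section \ref{sec:flow} treats planar flow polytopes and planar lattices, Section \ref{sec:rook} treats skew Ferrers boards, and Section \ref{sec:bruhat} treats Bruhat intervals.

\section{Background}
\label{sec:back}

\subsection{Flow polytopes.}
Our graphs are directed and loopless, and they may have multiple edges. As input to an algorithm, a graph is given by listing every copy of every edge. A graph on a set of integers is \textbf{increasing} if $i<j$ for each edge $(i,j)$.

A \textbf{network} is an increasing graph $D$ on $\{0,\ldots,n+1\}$ in which every vertex except $0$ has an incoming edge and every vertex except $n+1$ has an outgoing edge. We call it \textbf{planar} if it can be drawn without crossings so that every edge runs from left to right. The \textbf{flow polytope} $\F_D$ consists of the nonnegative flows of size one from $0$ to $n+1$. A theorem of Postnikov and Stanley, proved in \cite{bv,mm}, gives its normalized volume as
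\begin{equation}\label{eq:ps}
\vol(\F_D)=K_D\Big(0,d_1,\ldots,d_n,-\sum_{i=1}^n d_i\Big),\qquad d_i={\rm indeg}_D(i)-1 .
\end{equation}
Here $K_D(a)$ is the number of nonnegative integer flows on $D$ with net outflow $a_i$ at each vertex $i$.

As in \cite{mes}, we write the volume as a constant term. Set $x_0=0$, $x_{n+1}=1$ and $y_i=x_i/x_{i+1}$ for $i\in[n]$. Let $R$ be the ring obtained from $\Z[[y_1,\ldots,y_n]]$ by inverting $y_1,\ldots,y_n$. For $i<j$, the element $x_j-x_i=x_j(1-x_i/x_j)$ is a unit of $R$. Expanding the geometric series turns \eqref{eq:ps} into
\begin{equation}\label{eq:ct}
\vol(\F_D)=\CT\,\Phi_D,\qquad\text{where}\quad \Phi_D=x_1\cdots x_n\prod_{(i,j)\in E(D)}(x_j-x_i)^{-1}.
\end{equation}

\subsection{Reductions.}
Let $D$ have edges $(i,j)$ and $(j,k)$. The reduction rule of \cite{mes} produces two graphs: $D_1$, in which $(j,k)$ is replaced by $(i,k)$, and $D_2$, in which $(i,j)$ is replaced by $(i,k)$. Geometrically, a reduction cuts a flow polytope in two. Algebraically, it is the identity $\Phi_D=\Phi_{D_1}+\Phi_{D_2}$, which comes from
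\begin{equation}\label{eq:red}
x_k-x_i=(x_k-x_j)+(x_j-x_i).
\end{equation}

\subsection{Counting problems.}
Let $\pmat(B)$ denote the number of perfect matchings of a bipartite graph $B$. Computing it is $\sP$-complete \cite{val}. All our reductions are polynomial time Turing reductions.

A number between $0$ and $m!$ is determined by its residues modulo any $m^2$ distinct primes, and can be recovered from them in polynomial time. By Chebyshev's estimate the $k$th prime is $O(k\log k)$. So we can always choose these primes of polynomial size, even if polynomially many primes are forbidden.

\section{Volumes of flow polytopes and reduction trees modulo a prime}
\label{sec:mod}

In this section we define the residue $\langle G\rangle$ by a reduction tree, and show that it governs the volumes of certain flow polytopes modulo $p$. Throughout, $p$ is a prime.

Suppose that each edge of $D$ has multiplicity close to $p$, and let $G$ record how many copies are missing. Passing from $D$ to $D_1$ or $D_2$ then has a simple effect on $G$: one copy of $(i,k)$ is replaced by $(j,k)$ or by $(i,j)$. We take this as the reduction rule for $G$.

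Let $G$ be an increasing graph on $\{0,\ldots,n\}$. Apply the rule repeatedly, to any edge $(i,k)$ and any $i<j<k$, until all edges have the form $(\ell-1,\ell)$. This produces a binary tree of graphs, which we call a \textbf{reduction tree} of $G$. The graph at a leaf is determined by its \textbf{indegree sequence} $c=(c_1,\ldots,c_n)$. Let $L_G(c)$ be the number of leaves with indegree sequence $c$. For any graph $G$, increasing or not, set
$$F_G=\prod_{(i,j)\in E(G)}(x_j-x_i).$$

\begin{lemma}\label{lem:leaves}
Let $t_\ell=x_\ell-x_{\ell-1}$. For every reduction tree of $G$, the number $L_G(c)$ is the coefficient of $t_1^{c_1}\cdots t_n^{c_n}$ in $F_G$. It equals the number of ways to assign to each edge $(i,j)$ an index $\ell$ with $i<\ell\le j$ so that each $\ell$ is used $c_\ell$ times.
\end{lemma}

\begin{proof}
By \eqref{eq:red}, the polynomial of a node is the sum of the polynomials of its two children. The polynomial of a leaf is $t_1^{c_1}\cdots t_n^{c_n}$. This proves the first claim. The second follows from $x_j-x_i=t_{i+1}+\cdots+t_j$.
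\end{proof}

Call a graph \textbf{$p$-tight} if, for some $n$, it has $n+1$ vertices and $n(p-1)$ edges. Let $T$ be any oriented tree on the same vertex set; it need not be a subgraph. The $n$ differences $x_j-x_i$, $(i,j)\in T$, will be called the \textbf{coordinates} of $T$. The polynomial $F_G$ is an integer polynomial in them. The \textbf{top coefficient} of a polynomial in these coordinates is the coefficient of the product of their $(p-1)$st powers.

\begin{lemma}\label{lem:tree}
If $G$ is $p$-tight, then the top coefficient of $F_G$, taken modulo $p$, does not depend on $T$.
\end{lemma}

\begin{proof}
The sum $\sum_{a\in\Fp}a^k$ is $-1$ if $k$ is a positive multiple of $p-1$, and is $0$ for all other $k\ge0$. Since $F_G$ is homogeneous of degree $n(p-1)$ in $n$ coordinates, its sum over $\Fp^n$ is $(-1)^n$ times its top coefficient. Fix a vertex $v$. The coordinates of $T$ give a bijection from the points $x\in\Fp^{V(G)}$ with $x_v=0$ to $\Fp^n$. Hence the sum is the same for all $T$.
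\end{proof}

We denote this element of $\Fp$ by $\langle G\rangle$. Reversing one edge of $G$ changes its sign. If $G$ is an increasing $p$-tight graph on $\{0,\ldots,n\}$, then taking $T$ to be the path gives
\begin{equation}\label{eq:leaves}
\langle G\rangle\equiv L_G(p-1,\ldots,p-1)\pmod p .
\end{equation}

\begin{lemma}\label{lem:sub}
Let $G$ be $p$-tight, with $k\ge0$ copies of $(i,j)$. Form $G'$ by deleting these copies and adding a new vertex $v$, with $p-1$ copies of $(i,v)$ and $k$ copies of $(v,j)$. Then $G'$ is $p$-tight and $\langle G'\rangle=\langle G\rangle$.
\end{lemma}

\begin{proof}
We have added one vertex and $p-1$ edges. Extend a tree $T$ by the edge $(i,v)$, with coordinate $t$. The new edges contribute $t^{p-1}(x_j-x_i-t)^k$. The coefficient of $t^{p-1}$ in this product is $(x_j-x_i)^k$.
\end{proof}

We now return to volumes.

\begin{theorem}\label{thm:cong}
Let $S$ be a network on $\{0,\ldots,n+1\}$ without multiple edges. Let $G$ be a $p$-tight graph on $\{0,\ldots,n\}$ consisting of $k_e\le p-1$ copies of each edge $e$ of $S$, where $k_e=0$ for the edges at $n+1$. Let $D$ be the network with $p-k_e$ copies of each edge $e$ of $S$. Then
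$$\vol(\F_D)\equiv\langle G\rangle\,\vol(\F_S)\pmod p .$$
\end{theorem}

\begin{proof}
Work in $R/pR$, and let $\Psi=\prod_{(i,j)\in E(S)}(x_j-x_i)^{-1}$. Then
$$\Phi_D=(x_1\cdots x_n\,F_G)\,\Psi^p .$$
All exponents in $\Psi^p$ are divisible by $p$. So a monomial of $x_1\cdots x_nF_G$ can contribute to the constant term only if all its exponents are divisible by $p$. These exponents are positive and add up to $np$, so the monomial must be $x_1^p\cdots x_n^p$. Its coefficient is $\langle G\rangle$, by Lemma \ref{lem:tree} for the star with center $0$. Therefore
$$\CT\,\Phi_D=\langle G\rangle\,\CT\,(\Phi_S^{\,p})=\langle G\rangle\,\CT\,\Phi_S,$$
and \eqref{eq:ct} completes the proof.
\end{proof}

For example, let $p=3$ and let $G$ have the edges $(0,1),(0,2),(1,2),(1,2)$. Then $L_G(2,2)=1$, while the top coefficient for the star is $-2$. If $S$ has the edges $(0,1),(0,2),(1,2),(2,3)$, then \eqref{eq:ps} gives $\vol(\F_S)=1$ and $\vol(\F_D)=10$.

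\section{Planar graphs whose residues count perfect matchings}
\label{sec:planar}

In this section we express $\pmat(B)$ modulo $p$ through the residues of planar graphs, and then order the vertices of these graphs in two ways.

Let $B$ have vertex classes $\{1,\ldots,m\}$ and $\{m+1,\ldots,2m\}$, and edges $e_1,\ldots,e_M$. We may assume that $B$ is simple and has no isolated vertex. Let $d_\ell=1$ for $\ell\le m$ and $d_\ell=\deg_B(\ell)-1$ for $\ell>m$, so that $\sum_\ell d_\ell=M$. Then
\begin{equation}\label{eq:pm}
\big[\xi_1^{d_1}\cdots\xi_{2m}^{d_{2m}}\big]\prod_{(i,j)\in E(B),\ i<j}(\xi_j-\xi_i)=(-1)^m\,\pmat(B).
\end{equation}
Indeed, a term of the expansion contributes exactly when the edges at which we chose $-\xi_i$ form a perfect matching.

The idea is to draw each variable $\xi_\ell$ as a horizontal path and each edge of $B$ as a vertical segment. At every crossing we insert the diamond of Figure \ref{fig}. It depends on a parameter $u$, and its part linear in $u$ carries out the reduction \eqref{eq:red} across the horizontal path.

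\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.2,v/.style={circle,draw,inner sep=2pt}]
\node[v] (w) at (-1.5,0) {$\vw$};
\node[v] (e) at (1.5,0) {$\ve$};
\node[v] (s) at (0,-1) {$\vs$};
\node[v] (n) at (0,1) {$\vn$};
\draw[->] (w)--(e) node[midway,above] {$p-2$};
\draw[->] (w)--(s) node[midway,below left] {$p-1-u$};
\draw[->] (e)--(s) node[midway,below right] {$u$};
\draw[->] (w)--(n) node[midway,above left] {$u-1$};
\draw[->] (e)--(n) node[midway,above right] {$p-u$};
\draw[->] (-3,0)--(w);
\draw[->] (e)--(3,0);
\draw[->] (0,-1.8)--(s) node[midway,right] {$1$};
\draw[->] (n)--(0,1.8) node[midway,right] {$1$};
\end{tikzpicture}
\caption{A diamond. The labels are edge multiplicities.}
\label{fig}
\end{center}
\end{figure}

We define a simple plane graph $H$, depending only on $B$, with straight edges. Its vertices are the following points.
\begin{itemize}
\item The root $(0,0)$, and the points $a_\ell=(1,3\ell)$ for $\ell\in[2m]$.
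\item For each edge $e_c=(i,j)$ of $B$, $i<j$, the points $(3c,3i)$ and $(3c,3j)$.
\item For each such edge and each $i<\ell<j$, a \textbf{diamond} with the four vertices
$$\vw=(3c-1,3\ell),\quad \ve=(3c+1,3\ell),\quad \vs=(3c,3\ell-1),\quad \vn=(3c,3\ell+1).$$
\end{itemize}
Let $N\le 2m^3$ be the number of diamonds. \textbf{Row} $\ell$ consists of the vertices with second coordinate $3\ell$.

Fix a prime $p>N+m+1$ and an integer $1\le u\le p-1$. We list the edges of $H$ together with their multiplicities in a graph $G_u$.
\begin{enumerate}
\item An edge from the root to $a_\ell$, with multiplicity $p-1-d_\ell$.
\item An edge from each vertex of a row to the next vertex on its right, with multiplicity $p-1$, unless these two vertices belong to the same diamond.
\item In each diamond, the edges $(\vw,\ve)$, $(\vw,\vs)$, $(\ve,\vs)$, $(\vw,\vn)$, $(\ve,\vn)$, with multiplicities $p-2$, $p-1-u$, $u$, $u-1$, $p-u$, respectively.
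\item For each $e_c=(i,j)$, upward edges of multiplicity $1$. They go from $(3c,3i)$ to the vertex $\vs$ of the lowest diamond of $e_c$, from the vertex $\vn$ of each diamond to the vertex $\vs$ of the next, and from the vertex $\vn$ of the highest diamond to $(3c,3j)$. If $j=i+1$, there is just one edge, from $(3c,3i)$ to $(3c,3j)$.
\end{enumerate}
No two edges of $H$ cross, and all multiplicities lie between $0$ and $p-1$.

Let $T$ be the spanning tree of $H$ formed by the edges of types (1) and (2) and the edges $(\vw,\ve),(\vw,\vs),(\vw,\vn)$ of all diamonds. Compare the number of edges of $G_u$ with $p-1$ times the number of edges of $T$. Type (1) falls short by $M$, each diamond falls short by one, and type (4) supplies $M+N$ further edges. Hence $G_u$ is $p$-tight.

\begin{theorem}\label{thm:planar}
There is a polynomial $Q\in\Fp[X]$ of degree at most $N$ such that $Q(u)=\langle G_u\rangle$ for $1\le u\le p-1$. The coefficient of $X^N$ in $Q$ is $(-1)^{N+m}\pmat(B)$.
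\end{theorem}

\begin{proof}
We use the coordinates of $T$. Write $\xi_\ell$ for the coordinate of the edge from the root to $a_\ell$, and $\tau$ for the coordinate of an edge of type (2). In a diamond write
$$t=x_\ve-x_\vw,\qquad \eta=x_\vs-x_\vw,\qquad \zeta=x_\vn-x_\vw .$$
Each diamond has its own three variables. The five edges of a diamond contribute
$$t^{p-2}\,\eta^{p-1-u}(\eta-t)^u\,\zeta^{u-1}(\zeta-t)^{p-u}$$
to $F_{G_u}$. Multiples of $t^p$ do not affect the top coefficient. Modulo $p$ and $t^p$, this contribution equals
$$t^{p-2}\big(\eta^{p-1}-u\,t\,\eta^{p-2}\big)\big(\zeta^{p-1}+u\,t\,\zeta^{p-2}\big)\equiv g_0+u\,g_1,$$
where
$$g_0=t^{p-2}(\eta\zeta)^{p-1},\qquad g_1=t^{p-1}(\eta\zeta)^{p-2}(\eta-\zeta).$$
Let $\Lambda$ be the product of the factors coming from edges of type (4). It does not depend on $u$. We may therefore take $Q(X)$ to be the top coefficient of
$$\Lambda\cdot\prod_{\ell}\xi_\ell^{\,p-1-d_\ell}\cdot\prod_{\text{type (2)}}\tau^{p-1}\cdot\prod_{\text{diamonds}}(g_0+Xg_1).$$

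The coefficient of $X^N$ is obtained by choosing $g_1$ in every diamond. Every $\tau$ and every $t$ then already occurs to the power $p-1$, so we may set these variables equal to $0$ in $\Lambda$. Normalize $x$ to be $0$ at the root. Now $x_v=\xi_\ell$ for every vertex $v$ of row $\ell$, and a diamond on row $\ell$ has $x_\vs=\xi_\ell+\eta$ and $x_\vn=\xi_\ell+\zeta$.

The variables $\eta,\zeta$ of this diamond occur only in its factor $g_1$ and in two factors of $\Lambda$. These two have the form $\xi_\ell+\eta-a$ and $b-\xi_\ell-\zeta$, where $a$ and $b$ do not involve $\eta,\zeta$. We have
\begin{equation}\label{eq:cross}
[\eta\zeta]\ (\eta-\zeta)(\xi_\ell+\eta-a)(b-\xi_\ell-\zeta)=-(\xi_\ell-a)-(b-\xi_\ell)=-(b-a).
\end{equation}
Thus extracting the coefficient of $(\eta\zeta)^{p-1}$ removes the diamond, merges its two vertical edges into one, and changes the sign.

Apply \eqref{eq:cross} to the diamonds of $e_c=(i,j)$, from the lowest to the highest. What remains of its vertical edges is the factor $(-1)^{j-i-1}(\xi_j-\xi_i)$. After doing this for all $c$, we are left with the coefficient of $\prod_\ell\xi_\ell^{p-1}$ in
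$$(-1)^N\prod_\ell\xi_\ell^{\,p-1-d_\ell}\prod_{(i,j)\in E(B),\ i<j}(\xi_j-\xi_i).$$
By \eqref{eq:pm}, it equals $(-1)^{N+m}\pmat(B)$.
\end{proof}

Taking the $N$th finite difference of $Q$, we obtain
\begin{equation}\label{eq:diff}
\sum_{k=0}^N(-1)^{k+m}\binom Nk\langle G_{k+1}\rangle\equiv N!\,\pmat(B)\pmod p .
\end{equation}
Note that $N!$ is invertible modulo $p$.

Call an increasing graph \textbf{nonnesting} if it has no two edges $(i,j),(i',j')$ with $i<i'<j'<j$. Call it a \textbf{two-page} graph if its edges can be split into two classes, neither of which contains edges $(i,j),(i',j')$ with $i<i'<j<j'$.

\begin{proposition}\label{prop:main}
From $B$ one can construct in polynomial time two simple increasing graphs on a set $\{0,\ldots,n\}$, a nonnesting graph $H_1$ and a two-page graph $H_2$, with the following property. Given $r\in\{1,2\}$ and a prime $p>N+m+1$, one can construct $p$-tight graphs $G^{(0)},\ldots,G^{(N)}$ on $\{0,\ldots,n\}$ and signs $\varepsilon_0,\ldots,\varepsilon_N$, in time polynomial in $m$ and $p$, such that
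\begin{itemize}
\item each $G^{(k)}$ consists of at most $p-1$ copies of each edge of $H_r$, and
\item $\sum_{k=0}^N\varepsilon_k\binom Nk\langle G^{(k)}\rangle\equiv N!\,\pmat(B)\pmod p$.
\end{itemize}
\end{proposition}

\begin{proof}
Define the height of a point $(a,b)$ of the plane to be $(6m+1)a+b$. The vertices of $H$ have distinct heights. Draw the line of constant height through each of them, and call these lines levels. Subdivide every edge of $H$ at the points where it crosses a level. The resulting plane graph $H'$ has polynomial size, and each of its edges joins two consecutive levels.

Order the vertices within each level by their first coordinate. Suppose that $vv_1$ and $v'v_1'$ join the same two levels, and that $v$ precedes $v'$ in the lower one. Since the edges do not cross, $v_1$ precedes or equals $v_1'$.

To obtain $H_1$, number the vertices of $H'$ level by level in this order, and direct all edges increasingly. If the tail of one edge precedes the tail of another, then its head precedes or equals the head of the other. Hence $H_1$ is nonnesting.

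To obtain $H_2$, do the same, but reverse the order within every second level. Two edges between the same pair of levels now have their tails and heads in weakly opposite orders, so they do not form the pattern $i<i'<j<j'$. Split the edges according to the parity of the index of their lower level. Edges of one class that join different pairs of levels span disjoint intervals. Hence $H_2$ is a two-page graph.

Finally, apply Lemma \ref{lem:sub} to $G_{k+1}$ once for each subdivision point. This gives a $p$-tight graph with the same residue, supported on $H'$, with multiplicities at most $p-1$. Let $G^{(k)}$ be this graph with its edges directed as in $H_r$. Redirecting edges changes the residue by a known sign, so the congruence follows from \eqref{eq:diff}.
\end{proof}

Consequently, any method that finds the residues $\langle G^{(k)}\rangle$ for $m^2$ primes $p>N+m+1$ of polynomial size also finds $\pmat(B)$.

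\section{Planar flow polytopes and planar lattices}
\label{sec:flow}

In this section we use the two-page graph $H_2$.

\begin{theorem}\label{thm:flow}
Computing the normalized volume of the flow polytope of a planar network is $\sP$-complete.
\end{theorem}

\begin{proof}
The problem is in $\sP$ by \eqref{eq:ps}. Let $S$ be the simple graph on $\{0,\ldots,n+1\}$ formed by the edges of $H_2$ and the edges $(i,i+1)$, $0\le i\le n$. Place the vertices on a horizontal line, draw the edges $(i,i+1)$ along it, and draw the other edges as semicircles above or below it according to their class. This shows that $S$ is a planar network. It stays planar when its edges are repeated.

First ask the oracle for $\vol(\F_S)$. This is a positive integer with polynomially many digits, so it has polynomially many prime divisors. Choose $m^2$ primes $p>N+m+1$ of polynomial size that do not divide it. For each of them and each $G^{(k)}$, ask for the volume of $\F_D$, where $D$ is the network in Theorem \ref{thm:cong}. That theorem yields $\langle G^{(k)}\rangle$, and Proposition \ref{prop:main} yields $\pmat(B)$.
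\end{proof}

A poset is an \textbf{interval order} if its elements can be represented by real intervals so that $a<b$ exactly when the interval of $a$ lies entirely to the left of that of $b$. A \textbf{planar lattice} is a lattice whose Hasse diagram can be drawn, with all edges going upward, without crossings. A finite poset with a least element, a greatest element and such a drawing is always a lattice \cite{kr}. Let $e(P)$ denote the number of linear extensions of $P$.

\begin{theorem}\label{thm:poset}
Computing $e(P)$ is $\sP$-complete for posets $P$ that are both planar lattices and interval orders.
\end{theorem}

\begin{proof}
Membership in $\sP$ is clear. Let $G$ be a $p$-tight two-page graph on $\{0,\ldots,n\}$. Let $P_G$ be the interval order with an element $v_i$ for each one-point interval $\{i\}$, $0\le i\le n$, and an element for each copy of each edge $(i,j)$, represented by the open interval from $i$ to $j$.

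Thus $P_G$ consists of a chain $v_0<\cdots<v_n$ and, for each edge $(i,j)$, an element that covers only $v_i$ and is covered only by $v_j$. Draw the chain vertically, draw the two classes of edges as noncrossing arcs on its two sides, and put one element on each arc. This drawing contains the Hasse diagram, so $P_G$ is a planar lattice.

A linear extension places the element of each edge $(i,j)$ between $v_{\ell-1}$ and $v_\ell$ for some $i<\ell\le j$. Elements placed in the same gap are incomparable and can be ordered arbitrarily. By Lemma \ref{lem:leaves},
$$e(P_G)=\sum_c L_G(c)\,c_1!\cdots c_n! .$$
Here $c_1+\cdots+c_n=n(p-1)$. So some $c_\ell$ is at least $p$, unless all are equal to $p-1$. Wilson's theorem and \eqref{eq:leaves} give
$$e(P_G)\equiv(-1)^n\langle G\rangle\pmod p .$$
Now apply Proposition \ref{prop:main} with $r=2$.
\end{proof}

Flow polytopes of planar networks are integrally equivalent to order polytopes \cite{mms}, so Theorems \ref{thm:flow} and \ref{thm:poset} are closely related. The proof above has the advantage of also covering interval orders.

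\section{Rooks on skew Ferrers boards}
\label{sec:rook}

In this section we use the nonnesting graph $H_1$. A \textbf{skew Ferrers board} of size $n$ is a set
$$A=\{(i,j)\in[n]\times[n]\mid \alpha_i\le j\le\beta_i\},$$
where $\alpha_1\le\cdots\le\alpha_n$ and $\beta_1\le\cdots\le\beta_n$ lie in $[n]$. Let $\rk(A)$ be the number of $\pi\in S_n$ with $(i,\pi(i))\in A$ for all $i$. This is the number of perfect matchings of the bipartite graph with edge set $A$, which is a monotone graph in the sense of \cite{djm}.

\begin{theorem}\label{thm:rook}
Computing $\rk(A)$ for a skew Ferrers board $A$ is $\sP$-complete. Hence counting perfect matchings is $\sP$-complete for monotone graphs, and so also for biconvex and for convex graphs.
\end{theorem}

\begin{proof}
Membership in $\sP$ is clear. Let $G$ be a $p$-tight nonnesting graph on $\{0,\ldots,n\}$. List its $n(p-1)$ edges in lexicographic order. Since $G$ is nonnesting, both the tails and the heads increase weakly along the list. To each edge $(i,j)$ associate a row occupying the columns from $i(p-1)+1$ to $j(p-1)$. These rows form a skew Ferrers board $A_G$ of size $n(p-1)$.

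Split the columns into $n$ consecutive blocks of size $p-1$. A rook placement assigns to each edge $(i,j)$ a block $\ell$ with $i<\ell\le j$, using each block $p-1$ times. Each such assignment comes from $((p-1)!)^n$ placements. By Lemma \ref{lem:leaves} and \eqref{eq:leaves},
$$\rk(A_G)=((p-1)!)^n\,L_G(p-1,\ldots,p-1)\equiv(-1)^n\langle G\rangle\pmod p .$$
Now apply Proposition \ref{prop:main} with $r=1$.
\end{proof}

\section{Bruhat intervals}
\label{sec:bruhat}

In this section we pass from boards to Bruhat intervals. The rook placements on a skew Ferrers board need not form an interval: for the board $|i-j|\le1$ of size $3$ they are $123$, $213$ and $132$. We therefore enlarge the board by blocks, and work modulo a second prime.

For an $n\times n$ matrix $Y$ and $0\le a,b\le n$, set
$$Y^+(a,b)=\sum_{i\le a,\ j>b}Y_{ij},\qquad Y^-(a,b)=\sum_{i>a,\ j\le b}Y_{ij}.$$
Write $Y\le W$ if $Y^+(a,b)\le W^+(a,b)$ for all $a,b$. Identify a map $\pi:[n]\to[n]$ with the $0/1$ matrix that has ones in the cells $(i,\pi(i))$. On permutations, this relation is the Bruhat order \cite[Theorem 2.1.5]{bb}. In particular, computing $|[\mathrm{id},w]|$ is in $\sP$.

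Let $\mathcal T(n,s)$ be the set of $n\times n$ nonnegative integer matrices with all row and column sums equal to $s$. For $Y\in\mathcal T(n,s)$ we have
\begin{equation}\label{eq:pmdiff}
Y^+(a,b)-Y^-(a,b)=(a-b)s.
\end{equation}
The next lemma is a standard description of the Bruhat order on double cosets. We include a proof.

\begin{lemma}\label{lem:coset}
Given $W\in\mathcal T(n,s)$, one can construct, in time polynomial in $n$ and $s$, a permutation $w\in S_{ns}$ such that
$$|[\mathrm{id},w]|=(s!)^n\sum_{\substack{Y\in\mathcal T(n,s)\\ Y\le W}}\ \prod_{i=1}^n\binom{s}{Y_{i1},\ldots,Y_{in}}.$$
\end{lemma}

\begin{proof}
Split $[ns]$ into $n$ consecutive blocks of size $s$. The \textbf{type} of $\pi\in S_{ns}$ is the matrix $Y\in\mathcal T(n,s)$ in which $Y_{ij}$ counts the elements of block $i$ that are mapped into block $j$. There are $(s!)^{2n}/\prod_{i,j}Y_{ij}!$ permutations of type $Y$.

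Cut block $i$ of the positions into consecutive pieces of sizes $W_{in},\ldots,W_{i1}$. Cut block $j$ of the values into consecutive pieces of sizes $W_{nj},\ldots,W_{1j}$. Let $w$ map the two pieces indexed by $(i,j)$ onto each other, reversing the order. Then $w$ has type $W$, and both $w$ and $w^{-1}$ are decreasing on every block. It remains to show that $\pi\le w$ if and only if the type $Y$ of $\pi$ satisfies $Y\le W$.

The condition $Y\le W$ says that $\pi^+(a,b)\le w^+(a,b)$ whenever $a$ and $b$ are multiples of $s$. So it is necessary. Conversely, let $a_0\le a\le a_1$ and $b_0\le b\le b_1$, where $a_0,a_1$ and $b_0,b_1$ are pairs of consecutive multiples of $s$. Every permutation $\pi$ satisfies
\begin{align*}
\pi^+(a,b)&\le\min\{\pi^+(a_0,b)+a-a_0,\ \pi^+(a_1,b)\},\\
\pi^+(a,b)&\le\min\{\pi^+(a,b_1)+b_1-b,\ \pi^+(a,b_0)\}.
\end{align*}
For $w$ both are equalities, because $w$ and $w^{-1}$ are decreasing on blocks. The first line extends the inequality $\pi^+\le w^+$ to all $a$ when $s$ divides $b$. The second then extends it to all $a$ and $b$.
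\end{proof}

Call a skew Ferrers board \textbf{thick} if it contains all cells with $|i-j|\le1$.

\begin{proposition}\label{prop:bruhat}
Let $A$ be a thick board of size $n\ge2$, and let $q>n^4$ be a prime. One can construct, in time polynomial in $q$, a permutation $w\in S_{n(q+1)}$ such that
$$\frac{|[\mathrm{id},w]|}{((q+1)!)^n}\equiv\rk(A)\pmod q .$$
\end{proposition}

\begin{proof}
For each cell $(i,j)\in A$ with $i\neq j$, consider the directed cycle that goes from $i$ to $j$ in one step and returns to $i$ in steps of length one. Since $A$ is thick, all arcs of this cycle are cells of $A$. Let $C$ be $n$ times the sum of the adjacency matrices of these cycles. Then:
\begin{itemize}
\item $C_{ij}\ge n$ on the off-diagonal cells of $A$, and $C_{ij}=0$ elsewhere;
\item for each $i$, the $i$th row and the $i$th column of $C$ have the same sum;
\item the sum of all entries of $C$ is at most $n^4<q$.
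\end{itemize}
Hence we can fill in the diagonal of $C$ to obtain a matrix $W\in\mathcal T(n,q+1)$. Let $w$ be the permutation given by Lemma \ref{lem:coset}.

We have $(z_1+\cdots+z_n)^{q+1}\equiv(z_1^q+\cdots+z_n^q)(z_1+\cdots+z_n)$ modulo $q$. Apply this to the multinomial coefficient of each row in Lemma \ref{lem:coset}. It shows that $|[\mathrm{id},w]|/((q+1)!)^n$ is congruent to the number of pairs of maps $\sigma,\pi:[n]\to[n]$ for which the matrix
$$Y=q\,\sigma+\pi$$
lies in $\mathcal T(n,q+1)$ and satisfies $Y\le W$.

The sum of column $j$ of $Y$ is $q|\sigma^{-1}(j)|+|\pi^{-1}(j)|$, and $|\pi^{-1}(j)|\le n<q$. So $Y\in\mathcal T(n,q+1)$ exactly when $\sigma$ and $\pi$ are permutations.

By \eqref{eq:pmdiff}, the condition $Y\le W$ is equivalent to
\begin{equation}\label{eq:corners}
Y^+(a,b)\le C^+(a,b)\ \text{ for } a\le b,\qquad Y^-(a,b)\le C^-(a,b)\ \text{ for } a\ge b .
\end{equation}
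Here we replaced $W$ by $C$, because the rectangles summed over in \eqref{eq:corners} avoid the diagonal. If $\sigma\ne\mathrm{id}$, then $\sigma(i)>i$ for some $i$, and $Y^+(i,i)\ge q>C^+(i,i)$. So \eqref{eq:corners} forces $\sigma=\mathrm{id}$, and then we may replace $Y$ by $\pi$ in it.

Suppose that $\pi$ is a rook placement on $A$. If one of the rectangles meets $A$, then the sum of $C$ over it is at least $n$. If it does not, then the sum of $\pi$ over it is $0$. In both cases the inequality in \eqref{eq:corners} holds.

Suppose instead that $j=\pi(i)>\beta_i$ for some $i$. Then $j>i$, and the rectangle $\{i'\le i,\ j'\ge j\}$ misses $A$ because $\beta$ is weakly increasing. Thus $\pi^+(i,j-1)>0=C^+(i,j-1)$. Likewise, if $j=\pi(i)<\alpha_i$, then $j<i$ and $\pi^-(i-1,j)>0=C^-(i-1,j)$. In both cases \eqref{eq:corners} fails.

The pairs counted are therefore exactly the pairs $(\mathrm{id},\pi)$ in which $\pi$ is a rook placement on $A$.
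\end{proof}

\begin{theorem}\label{thm:bruhat}
Given $w\in S_n$, computing the size of the interval $[\mathrm{id},w]$ in the strong Bruhat order is $\sP$-complete.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rook}, it suffices to compute $\rk(A)$ for a skew Ferrers board $A$ of size $n$, using an oracle for sizes of intervals.

If $\alpha_i>i$ for some $i$, then the last $n-i+1$ rows meet at most $n-i$ columns. If $\beta_i<i$, then the first $i$ rows meet at most $i-1$ columns. In both cases $\rk(A)=0$, so we may assume that $A$ contains the diagonal.

If $\beta_i=i$ or $\alpha_{i+1}=i+1$ for some $i<n$, then every rook placement maps $[i]$ to itself. In this case $\rk(A)$ is the product of the rook numbers of the two diagonal blocks of $A$, which are again skew Ferrers boards containing their diagonals. Repeating this, we reduce to at most $n$ thick boards.

A thick board of size $1$ has rook number $1$. For a thick board of size $n'\ge2$, apply Proposition \ref{prop:bruhat} with $n'^2$ primes $q>n'^4$ of polynomial size. Since the rook number is at most $n'!$, these residues determine it.
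\end{proof}

Our reductions use Chinese remaindering and are not parsimonious, so they say nothing about approximate counting. They also leave two natural special cases untouched. The interval orders of Theorem \ref{thm:poset} have nested intervals, and the permutations of Theorem \ref{thm:bruhat} have long decreasing runs. Does counting linear extensions remain hard for unit interval orders, and does computing $|[\mathrm{id},w]|$ remain hard for $321$-avoiding $w$?

\end{document}
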